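# Tight Inapproximability for Network Revenue Management with Customer Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In network revenue management (NRM), a seller offers products over a finite horizon, and each product uses at most $L$ capacitated resources. Bid price policies earn a $1/(1+L)$ fraction of the reward of the optimal online policy, even when customers choose among the offered products and arrivals are Markovian-correlated. We show that no polynomial-time policy does essentially better.

For every $\varepsilon>0$ and all large $L$, it is NP-hard to approximate choice-based NRM within $(1+\varepsilon)/L$. This holds with independent and identically distributed customers, no assortment constraints, and a ranking-based choice model whose single-period assortment problem is solvable in linear time. For $L=1$, the ratio $1/2$ is exactly optimal. We also prove nearly tight bounds for larger capacities, and we show that $1/2$ is the optimal ratio against the online optimum for combinatorial allocation with XOS buyers.

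The proofs have two ingredients. One is a reduction that turns the value of knowing the demand rates in a small accept/reject problem into a hardness ratio. The other is a set system that behaves like an affine plane but has many more parallel classes.

## 1. Introduction

In network revenue management (NRM), a seller holds fixed capacities of $m$ resources and sells products over $T$ periods. Each product earns a reward and uses one unit of each of at most $L$ resources. In the choice-based version, the seller offers an assortment in every period, and the arriving customer buys at most one product from it. The optimal policy solves a dynamic program (DP) with a state space exponential in $m$. One therefore looks for polynomial-time policies that earn a guaranteed fraction of its reward.

The standard guarantee is $1/(1+L)$. Ma et al. (2020) obtained it for independent arrivals, and Baek and Ma (2022) for reusable resources. Jiang (2023) obtained it for arrivals driven by an arbitrary time-inhomogeneous Markov chain, with or without customer choice.

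Two kinds of evidence suggest that this ratio is difficult to improve, and neither is conclusive. First, Ma, MacRury and Zhang (2024) show that $1/(1+L)$ is optimal against the fluid linear program (LP) when $L$ is a prime power. This does not limit the ratio against the optimal policy. In online matching, for example, $1/2$ is optimal against the fluid LP but can be beaten against the optimal policy (Papadimitriou et al. 2021). Second, NRM with deterministic arrivals and unit capacities is $L$-set packing, which is hard to approximate. But set packing can be approximated within essentially $2/(L+1)$ (Berman 2000), so this route cannot reach $1/L$.

We address two questions. Is $1/(1+L)$ a limit of efficient computation, or only of the relaxations used so far? If it is a limit of computation, does it take correlated arrivals or complicated assortment constraints to reach it?

### 1.1. Main Results and Contributions

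For the choice-based model, $1/(1+L)$ is the limit of efficient computation, exactly for $L=1$ and up to a factor $1+o(1)$ for large $L$. Neither correlation nor assortment constraints are needed.

**1.1.1. The approximation threshold.** Theorems 1 and 2 give the last column of the following table.

| Setting | Known guarantee | Known hardness | This paper |
|---|---|---|---|
| Large $L$ | $1/(1+L)$ | $(4+\varepsilon)/L$ | $(1+\varepsilon)/L$ |
| $L=1$ | $1/2$ | a constant close to $1$ | $1/2+\varepsilon$ |

In our instances the products split into markets of constant size, and each customer ranks products of one market. The single-period assortment problem is therefore easy, and all of the difficulty comes from managing capacity. The threshold is the same for independent and for Markovian arrivals.

When all capacities equal $B$, we rule out ratios better than $O(B\,L^{-1/B})$ and $1-\Omega(\sqrt{\log(2L)/B})$ (Theorem 3). The method also shows that $1/2$ is optimal for online combinatorial allocation with XOS buyers (Theorem 4).

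**1.1.2. A reduction from the value of demand information.** Consider a fixed accept/reject problem with several demand scenarios. Let $Y$ be the average optimal reward when the seller knows which scenario holds. Let $X$ be the optimal reward when requests arrive at the average rates. We prove that choice-based NRM is NP-hard to approximate within $X/Y+\varepsilon$, with the same $L$ and the same capacities. Each of our NRM bounds then follows from a calculation on one small example.

**1.1.3. A set system beyond affine planes.** To obtain $X/Y\approx1/L$, we need classes of about $L$ disjoint sets of size $L$, such that sets from different classes always intersect. We also need far more than $L$ classes, whereas an affine plane has only $L+1$. We give a short algebraic construction in which the number of classes exceeds $L$ by any prescribed factor.

### 1.2. Other Related Literature

We review work on NRM, then on hardness, and then the sources of our techniques.

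Liu and van Ryzin (2008) study choice-based NRM with disjoint consideration sets, a structure that our instances share. Correlated demand is treated by Aouad and Ma (2022), Bai et al. (2023), Li et al. (2023) and Cetin et al. (2025). Constant revenue loss is possible in several settings when the network is fixed and the capacities grow (Jasin and Kumar 2012, Vera and Banerjee 2021). Our bounds concern guarantees that do not depend on the size of the network.

Jiang (2023) uses the $O(\log L/L)$ hardness of set packing (Hazan et al. 2006) to argue that some dependence on $L$ is unavoidable. That bound was improved to $(12+\varepsilon)/L$ by Lee et al. (2024), to $(8+\varepsilon)/L$ by Minzer and Zheng (2025), and to $(4+\varepsilon)/L$ in two recent preprints (arXiv:2612.06893, arXiv:2612.07662). These three improvements use randomized reductions.

Approximations of the optimal online policy are also called philosopher inequalities. For online matching, Papadimitriou et al. (2021) beat $1/2$ and prove PSPACE-hardness for a constant close to $1$. Sun et al. (2025) beat $1/2$ for submodular buyers. They also show that their LP has integrality gap $1/2$ for XOS buyers, and they call for a new relaxation. Theorem 4 shows that no efficient method does better.

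Several of our tools are borrowed. Indexing objects by all functions of a label, and decoding by squared coefficients, are standard devices (Feige 1998, Håstad 2001). Preference lists that make customers buy down across widely separated prices come from Aouad et al. (2018). Bounding a DP by a separable value function follows Adelman (2007) and Topaloglu (2009). Classes of disjoint sets with conflicts across classes appear in Hazan et al. (2006). Affine planes play this role in Lee et al. (2024) and in Ma, MacRury and Zhang (2024). Such set systems are closely related to covering arrays (Colbourn 2008) and to the product dimension of clique factors (Alon and Alweiss 2020). We are not aware of an earlier construction with the parameters of Lemma 1.

## 2. Problem Formulation

We use the choice-based model of Jiang (2023). Resource $i\in[m]$ has capacity $C_i$. Product $j$ has a reward $r_j\ge0$ and a consumption vector $\mathbf a_j\in\{0,1\}^m$ with at most $L$ ones. In period $t$, the seller observes the state $s_t$ of a known Markov chain and offers an assortment $A_t\in\mathcal F$ of products for which enough capacity remains. The customer buys $j\in A_t$ with probability $\phi_j(A_t,s_t)$, and buys nothing with the remaining probability. We write $\mathsf{OPT}$ for the largest expected reward of an online policy.

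**Fact 1** (Jiang 2023, Theorem 2). *Suppose that $\mathcal F$ is closed under taking subsets, and that adding a product to an assortment never increases the purchase probability of another product. Suppose also that $\max_{A\in\mathcal F}\sum_{j\in A}\phi_j(A,s)\,g_j$ can be solved in polynomial time for given weights $g_j$. Then a polynomial-time policy earns at least $\mathsf{OPT}/(1+L)$.*

Our hard instances lie in a narrow special case.

**Definition 1.** An instance is *simple of width $\kappa$* if the following hold.

1. The products are partitioned into *markets* of at most $\kappa$ products each, and $\mathcal F$ contains all sets of products.
2. In each period, independently of the past, at most one customer arrives. She has a preference list of products from one market, drawn from an explicitly given distribution and hidden from the seller.
3. She buys the first offered product on her list, and buys nothing if there is none.

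The instance is *stationary* if the distribution is the same in all periods.

A simple instance has the deterministic state $s_t=t$, and a stationary one needs only a single state. The single-period problem is solved by trying at most $2^\kappa$ subsets in each market. Hence Fact 1 applies whenever $\kappa$ is a constant.

A class of simple instances is *$\rho$-hard* if, for some constant width, it is NP-hard to distinguish $\mathsf{OPT}\ge\theta$ from $\mathsf{OPT}\le\rho\theta$, given an instance in the class and a number $\theta>0$. In our reductions, rewards are at most $1$, $T$ is polynomial, and $\theta$ is bounded below by a positive constant. The reward of a policy can therefore be estimated accurately by simulation. Consequently, no randomized polynomial-time policy guarantees a constant ratio larger than $\rho$ on these instances, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

## 3. A Local Model of Demand Information

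In this section, we define the small problems that our reduction takes as input.

A *gadget* is a fixed network with capacity vector $\mathbf C$, a product set $J$, and rational rewards in $[0,1]$. It has $P$ *phases* and $M\ge2$ *scenarios*. Scenario $\xi\in[M]$ specifies rational rates $\lambda^\xi_g(j)\ge0$, with $\sum_{j\in J}\lambda^\xi_g(j)\le1$ in each phase $g$. The average profile is $\bar\lambda=\frac1M\sum_\xi\lambda^\xi$. The gadget is *stationary* if the rates do not depend on $g$.

Given a rate profile $\lambda$ and an integer $N\ge2$, consider the following accept/reject problem with $PN$ periods. Period $t$ lies in phase $g(t)=\lceil t/N\rceil$. At most one request arrives in that period, and it is for product $j$ with probability $\lambda_{g(t)}(j)/N$, independently of other periods. The value function satisfies $V^\lambda_{PN+1}=0$ and

$$
V^\lambda_t(\mathbf c)=V^\lambda_{t+1}(\mathbf c)+\frac1N\sum_{j\in J}\lambda_{g(t)}(j)\,\Delta^\lambda_t(\mathbf c,j), \tag{1}
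$$

where

$$
\Delta^\lambda_t(\mathbf c,j)=\begin{cases}\big[r_j+V^\lambda_{t+1}(\mathbf c-\mathbf a_j)-V^\lambda_{t+1}(\mathbf c)\big]^+&\text{if }\mathbf c\ge\mathbf a_j,\\0&\text{otherwise.}\end{cases}
$$

The value function is nondecreasing in $\mathbf c$, so $0\le\Delta^\lambda_t\le1$. Write $\mathrm{Val}_N(\lambda)=V_1^\lambda(\mathbf C)$.

**Definition 2.** A gadget is an *$(X,Y)$-gadget* if, for every $N\ge2$,

$$
\mathrm{Val}_N(\bar\lambda)\le X\qquad\text{and}\qquad\frac1M\sum_{\xi\in[M]}\mathrm{Val}_N(\lambda^\xi)\ge Y>0 .
$$

### 3.1. A Gadget for Large $L$

An *$(M,s,L)$-system* consists of $M$ classes, each containing $s$ sets of size at most $L$. Sets in the same class are pairwise disjoint, and any two sets in different classes intersect.

We view the sets as products and the classes as scenarios. If all requests come from one class, nearly $s$ products can be sold. If requests are spread over all classes, the first sale blocks almost every later request.

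**Lemma 2** below makes this precise, and it is useful when $s\approx L$ and $M\gg s$. We now construct such a system.

Let $p$ be a prime, $d\ge1$ and $q=p^d$. Let $k$ be an integer with $1\le k<q-d$, and let $\alpha$ generate $\mathbb F_q^*$. Call the elements of $\Omega=\{1,\alpha,\dots,\alpha^{k-1}\}$ *markers*. Choose a set $\Lambda$ of $q-k-d$ elements $z\in\mathbb F_q$ for which no entry of

$$
(z,\ z\alpha,\ \dots,\ z\alpha^{d-1}) \tag{2}
$$

is a marker. For $i\in\{0,\dots,d\}$, $y\in\Omega$ and $z\in\Lambda$, let $w=(w_0,\dots,w_d)$ be the vector obtained by inserting $y$ into (2) at position $i$.

Let $\mathcal X$ contain one nonzero vector from each one-dimensional subspace of $\mathbb F_p^{d+1}$, including the unit vectors $e_0,\dots,e_d$. Define

$$
S(i,y,z)=\Big\{\Big(x,\ \sum_{l=0}^d x_lw_l\Big):\ x\in\mathcal X\setminus\{e_i\}\Big\}\ \subseteq\ \mathcal X\times\mathbb F_q. \tag{3}
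$$

The class of this set is the pair $(i,y)$. Because the markers form a geometric progression, they exclude only about $k$ values of $z$, yet they create $(d+1)k$ classes. The proofs for this section are in Appendix A.

**Lemma 1.** *The sets (3) form a $\big((d+1)k,\ q-k-d,\ p+p^2+\dots+p^d\big)$-system.*

**Lemma 2.** *Given an $(M,s,L)$-system with $M\ge2$ and an integer $K\ge1$, there is a stationary $(X,Y)$-gadget with unit capacities, at most $L$ resources per product, and*

$$
X=1+Ks/M,\qquad Y=s(1-e^{-K}).
$$

### 3.2. A Gadget for $L=1$

For a single resource we adapt the familiar tight example for prophet inequalities. A cheap sale is available first, and the scenario determines whether an expensive request can arrive later.

**Lemma 3.** *For every $\varepsilon>0$, there is an $(X,Y)$-gadget with one resource of capacity $1$ and $X/Y\le1/2+\varepsilon$.*

## 4. Description of Our Reduction

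We reduce from Label Cover. An instance consists of a simple bipartite graph $(\mathcal U,\mathcal V,E)$, alphabets $\Sigma$ and $\Gamma$, and a map $\pi_{uv}:\Sigma\to\Gamma$ for each edge. A labeling $b:\mathcal U\to\Sigma$, $\sigma:\mathcal V\to\Gamma$ satisfies the edge $(u,v)$ if $\pi_{uv}(b(u))=\sigma(v)$.

**Fact 2** (Arora et al. 1998, Raz 1998; see Feige 1998 for this regular form). *For every $\eta>0$, there are alphabets $\Sigma,\Gamma$ and integers $d_{\mathcal U},d_{\mathcal V}$ with the following property. On instances where all vertices of $\mathcal U$ have degree $d_{\mathcal U}$ and all vertices of $\mathcal V$ have degree $d_{\mathcal V}$, it is NP-hard to distinguish between:*

- *YES: some labeling satisfies every edge;*
- *NO: every labeling satisfies at most an $\eta$ fraction of the edges.*

Fix an $(X,Y)$-gadget and $\delta\in(0,1)$. Take a Label Cover instance with $\eta=\delta^2/M$, and fix an integer $R\ge2|\Sigma|/\delta$. We build the NRM instance in four steps.

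**Step 1: types and levels.** Let $\mathcal H$ be the list of all functions $h:\Gamma\to[M]$, each repeated $R$ times. Repeated entries count as distinct. A *type* is a pair $\tau=(v,h)\in\mathcal V\times\mathcal H$, and there are $W=|\mathcal V||\mathcal H|$ types.

Two types *conflict* if their vertices are equal or have a common neighbor. Each type conflicts with fewer than $\bar\ell=d_{\mathcal U}d_{\mathcal V}|\mathcal H|$ others. Greedily assign levels $\ell(\tau)\in[\bar\ell]$ so that conflicting types have different levels.

**Step 2: resources.** For each type $\tau$, create $R^{\ell(\tau)}$ *blocks*. Each block $\beta$ has its own copy of the gadget's resources and a *weight* $\omega_\beta=R^{-\ell(\tau)}$. The weights of the blocks of one type sum to $1$. Let $N_0$ be the total number of blocks, and set $N=N_0|\Sigma|$ and $T=PN$.

**Step 3: products.** Each $u\in\mathcal U$ is a market. It contains a product $(u,b,\beta,j)$ for each label $b\in\Sigma$, each block $\beta$ whose vertex is adjacent to $u$, and each $j\in J$. This product uses the resources of $j$ in block $\beta$, and its reward is $\omega_\beta r_j$.

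**Step 4: customers.** In period $t$, draw a block $\beta$ uniformly, and let $(v,h)$ be its type. Draw a neighbor $u$ of $v$ and a label $b\in\Sigma$, uniformly and independently. With probability $\lambda^{h(\pi_{uv}(b))}_{g(t)}(j)$, a customer with *target* $(u,b,\beta,j)$ arrives. With the remaining probability nobody arrives. Thus

$$
\Pr[\text{the target in period }t\text{ is }(u,b,\beta,j)]=\frac{\lambda^{h(\pi_{uv}(b))}_{g(t)}(j)}{N\,d_{\mathcal V}}. \tag{4}
$$

Her list begins with all products $(u,b',\beta',j')$ that have $b'\ne b$ and $\omega_{\beta'}<\omega_\beta$, in any fixed order. It ends with her target.

The instance is simple, of constant width at most $|\Sigma|\,d_{\mathcal U}|\mathcal H|R^{\bar\ell}|J|$. The horizon and the numbers of resources, products and lists are linear in the size of the graph. The capacities and the value of $L$ are those of the gadget. The instance is stationary if the gadget is.

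The intuition is as follows. If a market offers products with different labels, customers buy down to a block whose weight is smaller by a factor of at least $R$. Each market is therefore effectively restricted to one label $b$, and it sends the demand of scenario $h(\pi_{uv}(b))$ to the blocks of type $(v,h)$. If the labels are consistent, each block sees one scenario. If they cannot be made consistent, each block is worth about as much as under the average rates.

## 5. Reduction Analysis

We bound $\mathsf{OPT}$ from below in the YES case and from above in the NO case. Both bounds use one identity.

Assign any rate profile $\lambda^{(\beta)}$ to each block $\beta$, and write $V^\beta_t$ and $\Delta^\beta_t$ for the corresponding quantities in (1). Fix any policy, and let $\mathbf c_{t,\beta}$ be the remaining capacity of block $\beta$ at the start of period $t$. If $(u,b,\beta,j)$ is sold in period $t$, define the *gain*

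$$
G_t=\omega_\beta\big(r_j+V^\beta_{t+1}(\mathbf c_{t,\beta}-\mathbf a_j)-V^\beta_{t+1}(\mathbf c_{t,\beta})\big).
$$

This is at most $\omega_\beta\Delta_t^\beta(\mathbf c_{t,\beta},j)\le\omega_\beta$. If nothing is sold, let $G_t=0$. Define the *drift*

$$
D_t=\frac1N\sum_\beta\omega_\beta\sum_{j\in J}\lambda^{(\beta)}_{g(t)}(j)\,\Delta^\beta_t(\mathbf c_{t,\beta},j). \tag{5}
$$

Let $\Phi_t=\sum_\beta\omega_\beta V_t^\beta(\mathbf c_{t,\beta})$. By (1), the reward in period $t$ equals $\Phi_t-\Phi_{t+1}+G_t-D_t$. Since $\Phi_{T+1}=0$,

$$
\mathbb E[\text{total reward}]=\sum_\beta\omega_\beta\mathrm{Val}_N(\lambda^{(\beta)})+\sum_{t=1}^T\mathbb E[G_t-D_t]. \tag{6}
$$

The proofs of the next three lemmas are in Appendix B.

### 5.1. Lower Bound on the Optimal Reward in the YES Case

Given a labeling that satisfies every edge, each market offers only products with its own label. Each block follows the optimal policy for the scenario that it sees. The expected gain then covers the drift in every period.

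**Lemma 4.** *In the YES case, $\mathsf{OPT}\ge WY$.*

### 5.2. Upper Bound on the Optimal Reward in the NO Case

A policy may change its labels after every sale, trying to send each block the scenario that it currently values most. The next lemma shows that this cannot succeed, whatever those values are. All expectations in it are over uniform choices.

**Lemma 5.** *In the NO case, for all functions $f_{v,h}:[M]\to[0,1]$ and every $b:\mathcal U\to\Sigma$,*

$$
\mathbb E_{(u,v)\in E,\;h\in\mathcal H}\Big[f_{v,h}\big(h(\pi_{uv}(b(u)))\big)\Big]\ \le\ \mathbb E_{v\in\mathcal V,\;h\in\mathcal H,\;\xi\in[M]}\big[f_{v,h}(\xi)\big]+\delta .
$$

We give every block the profile $\bar\lambda$ and apply Lemma 5 in each period. The expected gain then exceeds the drift by at most $2\delta W/N$, and (6) gives the following bound.

**Lemma 6.** *In the NO case, $\mathsf{OPT}\le W(X+2P\delta)$.*

### 5.3. Proof of the Inapproximability Bounds

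**Proposition 1.** *For every $(X,Y)$-gadget and every $\varepsilon>0$, simple instances with the gadget's capacities and its value of $L$ are $(X/Y+\varepsilon)$-hard. If the gadget is stationary, this holds for stationary instances.*

*Proof.* Choose $\delta$ with $2P\delta<\varepsilon Y$. Apply Fact 2 and Lemmas 4 and 6 with $\theta=WY'$, where $Y'\le Y$ is a positive rational close enough to $Y$. ∎

**Theorem 1.** *For every $\varepsilon>0$ there is an $L_0$ such that, for every $L\ge L_0$, stationary simple instances with unit capacities and at most $L$ resources per product are $\frac{1+\varepsilon}{L}$-hard.*

*Proof.* Choose an integer $K\ge2$ with

$$
\frac{1+1/K}{(1-K^{-2})(1-e^{-K})}<1+\frac\varepsilon2,
$$

and set $d=K^4$. For large $L$, let $p$ be the largest prime with $(p+1)^d\le L$. Set $q=p^d$ and $k=\lceil q/K^2\rceil$. Since $d$ is fixed, the prime number theorem gives $q/L\to1$ as $L\to\infty$.

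We have $p+\dots+p^d\le(p+1)^d\le L$. So for large $L$, Lemma 1 gives an $(M,s,L)$-system with $M\ge K^2q\ge K^2s$ and $s/L\to1-K^{-2}$. The gadget of Lemma 2 then satisfies

$$
\frac XY\le\frac{1+1/K}{s(1-e^{-K})}\le\frac{1+\varepsilon/2}{L}
$$

for all large $L$. Apply Proposition 1 with $\varepsilon/(2L)$ in place of $\varepsilon$. ∎

**Theorem 2.** *For every $\varepsilon>0$, simple instances with unit capacities and $L=1$ are $(\frac12+\varepsilon)$-hard.*

*Proof.* Combine Lemma 3 and Proposition 1, each with $\varepsilon/2$. ∎

Together with Fact 1, these theorems determine the best ratio that a polynomial-time policy can guarantee under the assumptions of Fact 1. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, it is $1/2$ for $L=1$ and $(1+o(1))/L$ as $L\to\infty$.

**Remark 1.** The same bounds hold for mixtures of multinomial logit models. Replace a list of length $k$ by a logit segment with weights $\Theta^k,\dots,\Theta$ on the listed products, weight $1$ on not buying, and weight $0$ elsewhere. This customer follows her list with probability at least $1-1/\Theta$. The reward of any policy changes by at most $T^2/\Theta$, which is negligible for polynomially large $\Theta$.

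## 6. Extensions to Larger Capacities and Combinatorial Allocation

We first ask how much larger capacities can help. The proofs for this section are in Appendix C.

**Theorem 3.** *Consider simple instances with at most $L$ resources per product and all capacities equal to an integer $B\ge1$.*

*(a) If $L\ge2^B$, the stationary instances are $5(B+1)L^{-1/B}$-hard.*

*(b) If $L\ge1$ and $B\ge64\log_2(2L)$, the instances are $\Big(1-\frac1{1500}\sqrt{\log_2(2L)/B}\Big)$-hard.*

These bounds nearly match standard rounding of the fluid LP for independent arrivals. That method scales the fluid sales rates by a factor $\gamma$ and implements them by sub-assortment sampling (Feng et al. 2024). The attempted sales on a resource are a sum of independent Bernoulli variables with mean at most $\gamma B$. A Chernoff bound and a union bound over $L$ resources give the ratios $\Omega(L^{-1/B})$ and $1-O(\sqrt{\log(2LB)/B})$. Thus part (a) has the right order for each fixed $B$, and part (b) is tight up to a constant and the argument of the logarithm.

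We next consider online combinatorial allocation. Buyers arrive in a known order, with valuations drawn independently from known distributions. The seller sees each valuation and irrevocably gives that buyer a set of remaining items, aiming to maximize expected total value. A valuation is *XOS* if it is a maximum of nonnegative additive functions. For XOS buyers, the ratio $1/2$ is achievable even against the offline optimum (Feldman et al. 2015), and efficiently so up to an arbitrarily small loss (Dütting et al. 2020).

**Theorem 4.** *For every $\varepsilon>0$, it is NP-hard to approximate the optimal online value with XOS buyers within $1/2+\varepsilon$. This holds even if only one buyer is random, and each valuation is an explicit maximum of a constant number of additive functions on a constant number of items.*

## 7. Concluding Remarks

We have shown that the $1/(1+L)$ guarantee for choice-based NRM is optimal among polynomial-time policies for $L=1$, and asymptotically optimal for large $L$. Allowing Markovian correlation therefore costs nothing in these worst-case ratios. Stronger LP relaxations and richer value function approximations cannot improve them.

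Three questions remain open. First, we do not determine the exact threshold for any fixed $L\ge2$. Second, our reduction relies on customers who buy down, so it gives no new bound for the accept/reject model. The best known hardness there is still the $(4+\varepsilon)/L$ bound from set packing. Third, the width and the spread of rewards in our instances are constant but very large. Better ratios may be possible for small markets or under a single multinomial logit model.

## Appendix A. Missing Proofs for Section 3

**Proof of Lemma 1.** An entry of (2) is a marker only if $z=\alpha^e$ for an integer $e$ with $-(d-1)\le e\le k-1$. This excludes at most $k+d-1$ values of $z$, so $\Lambda$ exists. There are $(d+1)k$ classes with $q-k-d$ sets each, and every set has size $|\mathcal X|-1=p+\dots+p^d$.

Consider two sets $S(i,y,z)$ and $S(i',y',z')$, with vectors $w$ and $w'$. By (3), they intersect if and only if some $x\in\mathcal X\setminus\{e_i,e_{i'}\}$ satisfies

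$$
\sum_{l=0}^d x_l(w_l-w'_l)=0. \tag{7}
$$

Suppose that $(i,y)=(i',y')$ and $z\ne z'$. Entry $i$ of $w-w'$ is zero, and the other entries are $(z-z')\alpha^e$ for $0\le e<d$. These are linearly independent over $\mathbb F_p$, because $\mathbb F_p(\alpha)=\mathbb F_q$ has degree $d$. The only solution of (7) in $\mathcal X$ is therefore $e_i$, and the sets are disjoint.

Suppose instead that $(i,y)\ne(i',y')$. The $d+1$ entries of $w-w'$ lie in a $d$-dimensional space over $\mathbb F_p$, so (7) has a solution $x\in\mathcal X$. If $x=e_i$, then $w'_i=w_i=y$ is a marker. The only marker in $w'$ is $y'$, at position $i'$. Hence $(i',y')=(i,y)$, a contradiction. By symmetry $x\ne e_{i'}$, so the sets intersect. ∎

**Proof of Lemma 2.** Make each ground element a resource of capacity $1$, and each set a product of reward $1$. Take $P=Ks$ phases. In scenario $\xi$, each product of class $\xi$ has rate $1/s$ in every phase, and all other products have rate $0$.

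Under $\lambda^\xi$, accept the first request for each product. This is feasible because the sets of one class are disjoint. Each of the $s$ products is requested with probability $1-(1-\frac1{sN})^{KsN}\ge1-e^{-K}$. This gives $Y$.

Under $\bar\lambda$, once a product is sold, only products of its class can be sold later. In each later period, a request from that class arrives with probability $1/(MN)$, independently of the past. The expected number of further sales is at most $KsN/(MN)=Ks/M$. This gives $X$. ∎

**Proof of Lemma 3.** Take $M$ scenarios and $M+1$ phases. There is a low product of reward $1/M^2$ and a high product of reward $1$. In the first $M$ phases, the low product has rate $1$ in every scenario. In the last phase, the high product has rate $1/M$ in scenario $1$. All other rates are $0$.

Under $\bar\lambda$, the expected number of high requests is $1/M^2$. A policy either sells the low product or enters the last phase with the unit. In both cases its conditional expected reward is at most $X=1/M^2$.

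In scenario $1$, wait for the high product. In the other scenarios, sell the low product. This gives

$$
Y=\frac{1-e^{-1/M}}M+\Big(1-\frac1M\Big)\frac{1-e^{-M}}{M^2}.
$$

As $M\to\infty$, we have $Y/X\to2$. ∎

## Appendix B. Missing Proofs for Section 5

**Proof of Lemma 4.** Let $(b,\sigma)$ satisfy every edge. Give each block $\beta$ of type $(v,h)$ the profile $\lambda^{(\beta)}=\lambda^{h(\sigma(v))}$. In period $t$, offer exactly those products $(u,b(u),\beta,j)$ with $\Delta^\beta_t(\mathbf c_{t,\beta},j)>0$. Each has enough capacity, and its sale has gain $\omega_\beta\Delta^\beta_t(\mathbf c_{t,\beta},j)>0$.

Since every sale has positive gain, it suffices to count customers whose target has the form $(u,b(u),\beta,j)$. No earlier product on such a customer's list is offered, so she buys her target whenever it is offered. Because $\pi_{uv}(b(u))=\sigma(v)$, (4) shows that she arrives with probability $\lambda^{(\beta)}_{g(t)}(j)/(Nd_{\mathcal V})$.

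Sum over $\beta$, $j$ and the $d_{\mathcal V}$ neighbors $u$ of the vertex of $\beta$. By (5), the conditional expectation of $G_t$ given the past is at least $D_t$. Hence (6) gives

$$
\mathsf{OPT}\ge\sum_{v\in\mathcal V}\sum_{h\in\mathcal H}\mathrm{Val}_N\big(\lambda^{h(\sigma(v))}\big)\ge WY.
$$

The last step uses that $h(\sigma(v))$ is uniform on $[M]$ for uniform $h$. ∎

**Proof of Lemma 5.** Fix $v$, and view $f_v(h,\xi)=f_{v,h}(\xi)$ as a function on $\mathcal H\times[M]$. Use the inner product $\langle f,f'\rangle=\mathbb E_h\sum_\xi f(h,\xi)f'(h,\xi)$, so that $\|f_v\|^2\le M$. For $\sigma\in\Gamma$, let

$$
\chi_\sigma(h,\xi)=\mathbf 1\{h(\sigma)=\xi\}-\frac1M .
$$

Each $\chi_\sigma$ has squared norm $1-1/M$. These functions are pairwise orthogonal, because $h(\sigma)$ and $h(\sigma')$ are independent and uniform when $\sigma\ne\sigma'$. Define

$$
F_v(\sigma)=\langle f_v,\chi_\sigma\rangle=\mathbb E_h\big[f_{v,h}(h(\sigma))\big]-\mathbb E_{h,\xi}\big[f_{v,h}(\xi)\big].
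$$

Bessel's inequality gives $\sum_\sigma F_v(\sigma)^2\le M$.

We can therefore label each $v$ at random so that it receives $\sigma$ with probability at least $F_v(\sigma)^2/M$. Label each $u$ with $b(u)$. The expected fraction of satisfied edges is at least $\mathbb E_{(u,v)}[F_v(\pi_{uv}(b(u)))^2]/M$. In the NO case it is at most $\delta^2/M$. By the Cauchy–Schwarz inequality,

$$
\mathbb E_{(u,v)}\big[F_v(\pi_{uv}(b(u)))\big]\le\delta .
$$

The endpoint $v$ of a uniform edge is uniform on $\mathcal V$, so this is the claimed inequality. ∎

**Proof of Lemma 6.** Give every block the profile $\bar\lambda$. Fix a policy and a period $t$, and condition on the past and on the offered assortment. The customer of period $t$ is independent of both. For each type $(v,h)$, define

$$
f_{v,h}(\xi)=\sum_{\beta\text{ of type }(v,h)}\omega_\beta\sum_{j\in J}\lambda^\xi_{g(t)}(j)\,\Delta^{\bar\lambda}_t(\mathbf c_{t,\beta},j).
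$$

This lies in $[0,1]$, since the weights sum to $1$ and the rates sum to at most $1$. By (5),

$$
D_t=\frac WN\,\mathbb E_{v,h,\xi}\big[f_{v,h}(\xi)\big]. \tag{8}
$$

We split the expected gain according to whether the customer buys her target.

*Purchases of other products.* The target lies in block $\beta$ with probability at most $1/N_0=|\Sigma|/N$. Any other product on that customer's list lies in a block of weight at most $\omega_\beta/R$, so its sale has gain at most $\omega_\beta/R$. Since $\sum_\beta\omega_\beta=W$, these purchases contribute at most

$$
\frac WN\cdot\frac{|\Sigma|}R. \tag{9}
$$

*Purchases of targets.* In each market $u$, pick an offered product whose block has the smallest weight. Let $b(u)$ be its label and $\tau(u)$ the type of its block. If the market offers nothing, choose these arbitrarily.

Suppose that a customer buys her target $(u,b,\beta,j)$, and that $\beta$ is not of type $\tau(u)$. Distinct types in one market have distinct levels, so the picked product has block weight strictly below $\omega_\beta$. If $b\ne b(u)$, the picked product would precede the target on her list, and she would not buy the target. Hence $b=b(u)$.

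By (4), targets in market $u$ with label $b$ and type $(v,h)$ contribute at most $f_{v,h}(h(\pi_{uv}(b)))/(Nd_{\mathcal V})$. For the single type $\tau(u)$, we allow all $|\Sigma|$ labels and use $f\le1$. Purchases of targets therefore contribute at most

$$
\frac1{Nd_{\mathcal V}}\sum_{u\in\mathcal U}\Big(|\Sigma|+\sum_{v:(u,v)\in E}\ \sum_{h\in\mathcal H}f_{v,h}\big(h(\pi_{uv}(b(u)))\big)\Big).
$$

Since $|E|=|\mathcal U|d_{\mathcal U}=|\mathcal V|d_{\mathcal V}$, this equals

$$
\frac WN\Big(\frac{|\Sigma|}{d_{\mathcal U}|\mathcal H|}+\mathbb E_{(u,v),h}\Big[f_{v,h}\big(h(\pi_{uv}(b(u)))\big)\Big]\Big). \tag{10}
$$

Add (9) and (10), subtract (8), and use Lemma 5 and $|\mathcal H|\ge R$. We obtain

$$
\mathbb E[G_t-D_t]\le\frac WN\Big(\delta+\frac{2|\Sigma|}R\Big)\le\frac{2\delta W}N .
$$

There are $T=PN$ periods, so (6) bounds the reward of the policy by $WX+2P\delta W$. ∎

## Appendix C. Missing Proofs for Section 6

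**Proof of Theorem 3.** We use two elementary bounds. First, if $Q$ is binomial with mean $B$, then its variance is at most $B$, and

$$
\mathbb E\min(Q,B)=B-\tfrac12\mathbb E|Q-B|\ge B-\tfrac12\sqrt B. \tag{11}
$$

Second, let $Z$ be a sum of independent symmetric $\{-1,0,1\}$-valued variables, with total variance $\nu\ge1$. Then $\mathbb EZ^4\le\nu+3\nu^2\le4\nu^2$, and Hölder's inequality gives

$$
\mathbb E|Z|\ge\frac{(\mathbb EZ^2)^{3/2}}{(\mathbb EZ^4)^{1/2}}\ge\tfrac12\sqrt\nu. \tag{12}
$$

By Proposition 1, it suffices to give gadgets whose ratio $X/Y$ is strictly below the claimed bounds.

*Part (a).* By Bertrand's postulate, there is a prime $q$ with $L^{1/B}/2\le q\le L^{1/B}$. The resources are the formal polynomials $\psi$ of degree at most $B$ over $\mathbb F_q$. For $\xi,y\in\mathbb F_q$, product $(\xi,y)$ has reward $1$ and uses the $q^B\le L$ resources with $\psi(\xi)=y$. There are $Bq$ phases. Scenario $\xi\in\mathbb F_q$ requests each product $(\xi,y)$ at rate $1/q$.

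The $q$ products of one scenario use disjoint resources, and each has mean demand $B$. By (11), we may take $Y=qB/2$.

By interpolation, any $B+1$ products with distinct first coordinates share a resource. So at most $B$ values of $\xi$ ever receive a sale. Under $\bar\lambda$, after the first sale with first coordinate $\xi$, the conditional expected number of further requests with that coordinate is at most $B$. We may take $X=B(B+1)$. Then

$$
X/Y=2(B+1)/q\le4(B+1)L^{-1/B}.
$$

*Part (b), when $\log_2(2L)\ge32$.* Let $M=\lfloor\log_2(2L)\rfloor\ge32$. The resources are the strings in $\{0,1\}^M$. For $\xi\in[M]$ and $y\in\{0,1\}$, product $(\xi,y)$ has reward $1$ and uses the $2^{M-1}\le L$ strings whose $\xi$-th bit is $y$. There are $2B$ phases. Scenario $\xi$ requests $(\xi,0)$ and $(\xi,1)$ at rate $1/2$ each. These two products use disjoint resources, so by (11) we may take $Y=2B-\sqrt B$.

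Under $\bar\lambda$, let $Q_{\xi y}$ and $n_{\xi y}$ be the numbers of requests and sales of $(\xi,y)$. Consider the string whose $\xi$-th bit maximizes $n_{\xi y}$ for every $\xi$. Its capacity constraint gives $\sum_\xi\max_y n_{\xi y}\le B$. Total sales are therefore at most $B+\sum_\xi\min(Q_{\xi0},Q_{\xi1})$.

Each $Q_{\xi y}$ has mean $B/M$. The difference $Q_{\xi0}-Q_{\xi1}$ satisfies the assumptions of (12) with $\nu=2B/M\ge1$. Hence

$$
\mathbb E\min(Q_{\xi0},Q_{\xi1})=\frac BM-\frac12\mathbb E|Q_{\xi0}-Q_{\xi1}|\le\frac BM-\frac14\sqrt{\frac{2B}M},
$$

and we may take $X=2B-\sqrt{MB/8}$. Since $M\ge32$, we have $Y-X\ge\frac12\sqrt{MB/8}$. Using $Y\le2B$ and $M\ge\frac12\log_2(2L)$,

$$
1-\frac XY\ge\sqrt{\frac M{128B}}\ge\frac1{16}\sqrt{\frac{\log_2(2L)}B}.
$$

*Part (b), when $\log_2(2L)<32$.* Take one resource and $64$ scenarios. There is a low product of reward $1/2$ and a high product of reward $1$. In the first $K$ phases, the low product has rate $1$ in every scenario. In the last $B$ phases, the high product has rate $1$ in scenario $1$. All other rates are $0$.

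By Chebyshev's inequality, fewer than $B$ low requests arrive with probability at most $K/(K-B)^2$, for every $N$. Choose $K>B$ so large that selling only the low product earns at least $B/2-\sqrt B/256$. In scenario $1$, selling only the high product earns at least $B-\sqrt B/2$ by (11). We may take

$$
Y=\frac{65B}{128}-\frac{3\sqrt B}{256}.
$$

Under $\bar\lambda$, let $c$ be the capacity left after phase $K$, and let $Q$ be the number of high requests. Then $Q$ has mean $B/64$ and is independent of $c$. The reward is at most

$$
\frac{B-c}2+\min(c,Q)=\frac{B+Q-|Q-c|}2 .
$$

Let $Q'$ be an independent copy of $Q$. The difference $Q-Q'$ satisfies the assumptions of (12) with $\nu\ge B/64\ge1$. So for every fixed $c$,

$$
\mathbb E|Q-c|\ge\tfrac12\mathbb E|Q-Q'|\ge\frac{\sqrt B}{32}.
$$

We may take $X=65B/128-\sqrt B/64$. Since $Y\le B$ and $256\sqrt{32}<1500$,

$$
1-\frac XY\ge\frac1{256\sqrt B}>\frac1{1500}\sqrt{\frac{\log_2(2L)}B}.\qquad∎
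$$

**Proof of Theorem 4.** Fix $M\ge2$ and $\delta=M^{-2}$. Take a Label Cover instance with $\eta=\delta^2/M$, and define $\mathcal H$ as in Section 4. The items are the $W$ pairs $(v,h)$.

First, $W$ deterministic buyers arrive, one for each item. Each values her own item at $1$ and all other items at $0$. Then a last buyer arrives. She draws $u\in\mathcal U$ uniformly and values a set $S$ at

$$
\frac{MW}{d_{\mathcal U}|\mathcal H|}\ \max_{b\in\Sigma}\ \big|\{(v,h)\in S:\ (u,v)\in E,\ h(\pi_{uv}(b))=1\}\big| .
$$

This valuation is a maximum of $|\Sigma|$ additive functions on $d_{\mathcal U}|\mathcal H|$ items.

In the YES case, reserve the $W/M$ items with $h(\sigma(v))=1$ for the last buyer, and give every other item to its own buyer. The label $b(u)$ counts $d_{\mathcal U}|\mathcal H|/M$ reserved items, so the last buyer has value at least $W$. The total value is at least $W(2-1/M)$.

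In the NO case, condition on the set $S$ left for the last buyer. It is independent of $u$. Let $b(u)$ be a maximizing label for each $u$, and apply Lemma 5 with

$$
f_{v,h}(\xi)=\mathbf 1\{(v,h)\in S,\ \xi=1\}.
$$

A uniform $u$ and a uniform neighbor of $u$ form a uniform edge. So the last buyer's expected value is at most

$$
MW\Big(\frac{|S|}{MW}+\delta\Big)=|S|+\frac WM.
$$

The earlier buyers contribute at most $W-|S|$, so the total is at most $W(1+1/M)$. The ratio $(1+1/M)/(2-1/M)$ tends to $1/2$ as $M\to\infty$. ∎
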